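# The inverse seesaw hierarchy and stable dark matter from an anomaly-free confining sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confining dark sector is presented that generates both singlet mass scales of the inverse seesaw, the Dirac mass $M_D$ and the Majorana mass $\mu$, with no symmetry imposed beyond the gauge group. The dark quarks are chiral under a gauged $B-L$, which their condensates break. For $\text{SU}(3)_\text{D}$, three generations of sterile neutrinos and no physical Goldstone boson, anomaly cancellation admits a nonzero $\mu$ for only one dark quark content, a triplet and a sextet. It also forces $\mu$ to be of second order in the condensates, while $M_D$ can arise at first order. Lepton number is first violated at dimension nine, no domain walls form, and an unbroken $\mathcal Z_9$ gauge symmetry makes a dark hadron absolutely stable. Its freeze-out is independent of $\mu$. This removes the bound $\mu\gtrsim10$ MeV of the earlier condensate model with dark baryon dark matter. It allows keV-scale $\mu$ and a squared active-sterile mixing more than three orders of magnitude larger. The model may be probed by searches for heavy neutral leptons, dilepton resonances and nuclear recoils.

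## I. Introduction

In the inverse seesaw [1], the active neutrinos mix with pseudo-Dirac singlets $N$ of mass $M_D$. They acquire a mass in proportion to a small lepton-number-violating parameter $\mu$. The mixing is

$$|V|^2\simeq\frac{m_\nu}{\mu}=5\times10^{-5}\left(\frac{m_\nu}{0.05\ \text{eV}}\right)\left(\frac{1\ \text{keV}}{\mu}\right),\tag{1}$$

so the mechanism is most testable when $\mu$ is smallest. A theory behind it should explain why $\mu\ll M_D$, and why both lie far below the cutoff.

Berbig, Herrero-Garcia and Landini [2], building on the idea of neutrino masses from a quark condensate [3], obtained $\mu$ from a one-flavor $\text{SU}(3)_\text{D}$ theory whose baryon is thermal dark matter (DM). In their model a single operator both generates $\mu$ and keeps the dark hadrons in contact with the Standard Model (SM). Freeze-out therefore requires $\mu\gtrsim10$ MeV, or $|V|^2\lesssim10^{-8}$. In addition, $M_D$ is a bare mass, an anomalous $\mathcal Z_4$ is imposed and then explicitly broken, and higher-dimensional operators can destabilize the DM. Chevallier, Guo and Landini [4] recently extended the model to several flavors and light pion DM. They retain the $\mathcal Z_4$ and the bare $M_D$. Their thermal production needs either a tuned light pseudoscalar or sterile neutrinos lighter than the pions.

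Several other lines of work are related. If $N$ is itself composite, both masses can come from strong dynamics, with $\mu$ controlled by the dimension of a postulated operator [5]. With elementary Higgs fields, $\mu$ can follow from an induced vacuum expectation value (vev) [6], a device that we also use. Chiral dark gauge symmetries broken by confinement were studied in Refs. [7, 8], and a sub-eV breaking of $B-L$ by condensates in Ref. [9]. Our power counting is of Froggatt-Nielsen type [10], and our DM is protected by a discrete gauge symmetry [11].

Here we show that the hierarchy of the inverse seesaw can follow from the gauge anomalies of the confining sector. With $\Lambda_\text{D}$ the confinement scale and $M$ the mass of heavy mediators, we obtain

$$M_D\sim\frac{\Lambda_\text{D}^3}{M^2},\qquad \mu\sim\frac{\Lambda_\text{D}^6}{M^5}\sim\frac{M_D^2}{M}.\tag{2}$$

The same construction removes each of the limitations of Ref. [2] listed above. The anomaly classification and the selection rules are exact, given the QCD-like symmetry breaking assumed below. Hadronic quantities, including the relic abundance, are order-of-magnitude estimates, as they are in Ref. [2].

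Section II derives the field content and the masses. Section III describes the hadrons, Section IV their cosmology and Section V the experimental tests. We conclude in Section VI. Appendix A proves the selection rules, and Appendix B gives a variant without a new gauged $\text{U}(1)$.

## II. The Model

We extend the SM gauge group by $\text{SU}(3)_\text{D}\otimes\text{U}(1)_X$. The new fermions are dark quarks and three generations of $(N_L,N_R)$, all SM singlets. On the SM fields and $N_R$ we take $X=-r(B-L)$, whose anomalies cancel among these fields. The three $N_L$ share a charge $s\neq0$, which forbids a bare $\mu$. We make three assumptions:

1. The dark quarks are massless and vector-like under $\text{SU}(3)_\text{D}$, which is asymptotically free.
2. As in QCD, the theory confines, the quark bilinears condense, and the vector-like symmetries stay unbroken [12]. The condensates are the only source of $\text{U}(1)_X$ breaking.
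3. The strong dynamics produces exactly one Goldstone boson, which is absorbed by the $\text{U}(1)_X$ gauge boson $Z'$.

The third is a minimality condition. It plays the role of the absence of dark pions in Ref. [2].

**Anomaly cancellation.** A set of $k$ Dirac flavors in a complex representation has $k^2$ broken generators, and $k$ Weyl flavors in a real one have $k(k+1)/2$. The axial anomaly removes one generator from the total [13]. Assumption 3 thus requires two different representations, with one flavor in each.

Let $t_R$ be the Dynkin index summed over the Weyl fields of a flavor. For a Dirac $\mathbf 3$, a Weyl $\mathbf 8$, a Dirac $\mathbf 6$ and a Dirac $\mathbf{10}$ one has $t_R=1,3,5,15$. All larger representations have $t_R\ge20$. Asymptotic freedom, $t_1+t_2<33/2$, leaves the four pairs in Table I.

Let $x_R$ be the $X$ charge of the bilinear of left-handed Weyl fields in flavor $R$. The $\text{SU}(3)_\text{D}^2\,\text{U}(1)_X$ and gravitational anomalies vanish if

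$$t_1x_1+t_2x_2=0,\qquad d_1x_1+d_2x_2+3s=0,\tag{3}$$

where $d_R=\dim R$ for a Dirac flavor and $d_{\mathbf 8}=4$. Since $s\ne0$, both $x_R$ are nonzero, and we normalize $X$ so that they are coprime integers.

| Dark quarks | $(x_1,x_2)$ | Charge $2s$ of $\overline{N_L^c}N_L$ |
|---|---|---|
| $\mathbf 3,\mathbf 6$ | $(-5,1)$ | $6$ |
| $\mathbf 3,\mathbf 8$ | $(-3,1)$ | $10/3$ |
| $\mathbf 6,\mathbf 8$ | $(3,-5)$ | $4/3$ |
| $\mathbf 3,\mathbf{10}$ | $(-15,1)$ | $70/3$ |

*Table I. All solutions of Eq. (3) under assumptions 1-3.*

The gauge transformation $e^{2\pi iX}$ leaves the condensates invariant. It therefore forbids $\mu$ to all orders unless $2s$ is an integer. **Only a triplet $q$ together with a sextet $\psi$ can generate $\mu$.** In that case the condensates have charges of magnitude 1 and 5, whereas $2s=6=1+5$. **Hence $\mu$ cannot arise at first order in the condensates, and it is allowed at second order.**

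It remains to cancel the $\text{U}(1)_X^3$ anomaly. With $X(\psi_{L,R})=w\pm\frac12$ and $X(q_{L,R})=u\mp\frac52$, the condition is

$$6\left(3w^2+\tfrac14\right)-3\left(15u^2+\tfrac{125}{4}\right)+81=0,\quad\text{or}\quad 8w^2-20u^2=5.\tag{4}$$

This conic has rational points. The point $(w,u)=(\frac52,\frac32)$ gives integer charges. We adopt $(w,u)=(\frac{25}{18},\frac{13}{18})$ because it stabilizes the DM exactly. The neutrino masses do not depend on this choice. As a check, the charges in Table II satisfy

$$6(17^3-8^3)-3(16^3+29^3)+3\cdot27^3=0.$$

Anomalies involving hypercharge receive no new contribution. The one-loop coefficient of the dark beta function is 7, as in six-flavor QCD, which makes assumption 2 plausible.

The Dirac mass term $\overline{N_R}N_L$ has charge $3-r$, so it arises at first order for $r=4,8,\pm2$. The values $r=\pm2$ would also allow a $\nu_L$-$N_L$ mass at first order. We choose $r=4$.

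| Field | $\text{SU}(3)_\text{D}$ | $X$ | Generations |
|---|---|---|---|
| $\psi_L,\ \psi_R$ | $\mathbf 6$ | $17/9,\ 8/9$ | 1 |
| $q_L,\ q_R$ | $\mathbf 3$ | $-16/9,\ 29/9$ | 1 |
| $N_L$ | $\mathbf 1$ | $3$ | 3 |
| $N_R,\ L,\ e_R$ | $\mathbf 1$ | $4$ | 3 |
| SM quarks | $\mathbf 1$ | $-4/3$ | 3 |
| scalars $\phi,\ \chi,\ \sigma$ | $\mathbf 1$ | $1,\ 5,\ 6$ | 1 |

*Table II. Field content. The Higgs doublet has $X=0$. No global symmetry is imposed.*

**Neutrino masses.** Three complex scalars with positive squared masses act as mediators. We neglect kinetic mixing with hypercharge. The most general new renormalizable interactions are then

$$\begin{aligned}-\mathcal L={}&y_\nu\overline{N_R}\tilde H^\dagger L+y_N\,\phi\,\overline{N_R}N_L+\tfrac12y_\sigma\,\sigma^\dagger\overline{N_L^c}N_L\\&+y_\psi\,\phi\,\overline{\psi_L}\psi_R+y_q\,\chi\,\overline{q_R}q_L+\text{h.c.},\end{aligned}\tag{5}$$

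$$V=m_\phi^2|\phi|^2+m_\chi^2|\chi|^2+m_\sigma^2|\sigma|^2-(\kappa\,\sigma^\dagger\phi\chi+\text{h.c.})+V_4.\tag{6}$$

Here $V_4$ depends only on the moduli of the fields. We take its couplings non-negative, with $\lambda_{\phi\chi}\ge|\kappa|^2/m_\sigma^2$. Completing the square in $\sigma$ then shows that $V$ is minimized at the origin. Field rephasings make $y_\psi$, $y_q$ and $\kappa$ real and remove the dark $\theta$ angle.

For mediator masses well above $\Lambda_\text{D}$, the leading terms of the equations of motion are

$$\phi=-\frac{y_\psi\overline{\psi_R}\psi_L}{m_\phi^2},\qquad\chi=-\frac{y_q\overline{q_L}q_R}{m_\chi^2},\qquad\sigma=\frac{\kappa\phi\chi}{m_\sigma^2}.\tag{7}$$

We define the condensates at the mediator scale by

$$\langle\overline{\psi_R}\psi_L\rangle=-\Sigma_\psi,\qquad\langle\overline{\psi_R}\psi_L\,\overline{q_L}q_R\rangle=\Sigma_{\psi q}.$$

Inserting Eq. (7) into Eq. (5) gives

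$$M_D=y_N\frac{y_\psi\Sigma_\psi}{m_\phi^2},\qquad\mu=y_\sigma\frac{\kappa\,y_\psi y_q\,\Sigma_{\psi q}}{m_\sigma^2m_\phi^2m_\chi^2}.\tag{8}$$

For numerical estimates we factorize the four-quark condensate and set $\Sigma_\psi\simeq\Lambda_\text{D}^3$ and $\Sigma_{\psi q}\simeq\Lambda_\text{D}^6$. A common scale $M$ for the mediator masses and $\kappa$ then gives Eq. (2). The induced dark quark masses are of order $M_D\ll\Lambda_\text{D}$ and can be neglected.

With $v_H=174$ GeV, the active neutrino mass matrix is

$$m_\nu=V^T\mu V,\qquad V=M_D^{-1}y_\nu v_H.\tag{9}$$

Any measured $m_\nu$ can be reproduced, for instance with $y_\nu,y_N\propto\mathbb 1$ and $y_\sigma\propto m_\nu$.

This structure does not depend on the choice of mediators. Appendix A shows that **every gauge-invariant operator of the light fields that violates lepton number has dimension at least nine.** For a common scale $M$ and $\epsilon=\Lambda_\text{D}/M$, the mass terms that compete with Eq. (9) are

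$$m_{\nu_LN_L}=\mathcal O(\epsilon^7v_H),\quad m_{N_RN_R}=\mathcal O(\epsilon^9\Lambda_\text{D}),\quad m_{\nu_L\nu_L}=\mathcal O(\epsilon^9v_H^2/\Lambda_\text{D}),\tag{10}$$

compared with $M_D\sim\epsilon^2\Lambda_\text{D}$ and $\mu\sim\epsilon^5\Lambda_\text{D}$. The first and third terms change $m_\nu$ by relative amounts $\epsilon^4/y_\nu$ and $\epsilon^8/y_\nu^2$. The second does not enter $m_\nu$ at tree level. In the model of Eq. (5) each $L$ leg carries a factor $y_\nu$, so the leading correction is only $\epsilon^4\sim(M_D/\Lambda_\text{D})^2$.

**Domain walls.** Let $\alpha_\psi$ and $\alpha_q$ be the phases of $\langle\overline{\psi_R}\psi_L\rangle$ and $\langle\overline{q_L}q_R\rangle$. The instanton vertex is $(\overline{\psi_R}\psi_L)^5\,\overline{q_R}q_L$, so the vacua satisfy

$$\alpha_q=5\alpha_\psi\pmod{2\pi}.\tag{11}$$

This is one connected circle, and it coincides with the orbit of $\text{U}(1)_X$. Equation (7) fixes the mediator vevs uniquely at each point on it. All vacua are therefore gauge equivalent, as in the mechanism of Ref. [14]. There is no Majoron, there are no domain walls, and no bias term is needed. Local strings do form, but their tension is only about $10^{-28}$ in Planck units.

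## III. Particle spectrum

The Goldstone boson of Eq. (11) becomes the longitudinal $Z'$. Let $g$ be the gauge coupling in the usual $B-L$ normalization. If the two phases have kinetic terms $\frac12f_\psi^2(\partial\alpha_\psi)^2$ and $\frac12f_q^2(\partial\alpha_q)^2$, and we neglect their mixing, then

$$m_{Z'}=gF,\qquad F=\tfrac14\sqrt{f_\psi^2+25f_q^2}\simeq(0.5-1.3)\,\Lambda_\text{D}.\tag{12}$$

The upper value corresponds to $f_{\psi,q}\simeq\Lambda_\text{D}$. The lower one rescales QCD, where $f_\pi/\sqrt2\simeq0.07\,m_p$, using the baryon mass $m_\mathcal B\simeq5\Lambda_\text{D}$ of Ref. [2]. The orthogonal pseudoscalar gets its mass from the anomaly.

The renormalizable theory conserves the two dark quark numbers $n_q$ and $n_\psi$. The $Z'$ couples to both vector and axial dark currents, which breaks dark charge conjugation and parity. No symmetry then protects hadrons with $n_q=n_\psi=0$. All mesons and glueballs, including the $C$-odd ones, decay promptly through real or virtual $Z'$ bosons.

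Dark color singlets obey $n_q+2n_\psi\equiv0\pmod3$. The simplest ones with nonzero dark numbers are:

- the spin-3/2 baryon $qqq$ of Ref. [2];
- the mixed baryon $\psi\bar q\bar q$;
- the hybrid $\psi qG$, where $G$ is a dark gluon.

Two conserved numbers imply at least two long-lived species. Identifying them requires a lattice calculation, and we refer to them collectively as $\mathcal B$.

The unbroken gauge transformation $e^{2\pi iX}$ acts trivially on the mediators, on $N$ and on all color-singlet SM states. On a dark hadron it gives

$$\exp\left[\frac{2\pi i}{9}(2n_q-n_\psi)\right].\tag{13}$$

The three states above have $\mathcal Z_9$ charges 6, 4 and 1. **The lightest hadron with nonzero $\mathcal Z_9$ charge is absolutely stable**, whatever operators are present at the cutoff. Moreover, any operator that violates $n_q$ or $n_\psi$ contains at least six dark quarks (Appendix A). The other long-lived species therefore have widths of order $\Lambda_\text{D}^{11}/\Lambda_\text{UV}^{10}$ or smaller.

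## IV. Cosmological History

We first recall where the bound of Ref. [2] comes from. There, thermal contact after confinement relies on decays and inverse decays of the lightest meson $\mathcal M$. These are induced by the operator that generates $\mu$. For comparable Majorana couplings of $N_L$ and $N_R$, the formulae of that work combine to

$$\Gamma(\mathcal M\to NN)\sim\frac{\mu^2}{32\pi\Lambda_\text{D}}.\tag{14}$$

Requiring this rate to keep up with the expansion until freeze-out gives $\mu\gtrsim10$-$100$ MeV.

In our model the contact is a gauge interaction. We assume reheating above $\Lambda_\text{D}$ and no large entropy release at the confinement transition. In the deconfined phase, dark quarks annihilate into SM fermions with a spin-averaged cross section

$$\sigma\simeq\frac{13}{2}\,\frac{g^4Q^2}{12\pi E_\text{cm}^2},$$

where $Q^2\simeq0.1$-$0.4$ is their mean squared $B-L$ charge. The corresponding rate is about $10^{-3}g^4T$. It exceeds the Hubble rate $H$ for

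$$T\lesssim5\times10^{12}\ \text{GeV}\left(\frac{g}{0.3}\right)^4.\tag{15}$$

The dark sector is thus in equilibrium with the SM before it confines.

After confinement, the longitudinal $Z'$ interacts with the $\mathcal B$ as pions do with nucleons. It is both an annihilation product and a partner for elastic scattering. Its width into SM fermions is

$$\Gamma_{Z'}=\frac{13g^2m_{Z'}}{24\pi}\simeq240\ \text{GeV}\left(\frac{g}{0.45}\right)^3\left(\frac{F}{15\ \text{TeV}}\right).\tag{16}$$

At the freeze-out temperature $T_f\simeq m_\mathcal B/25\simeq4$ TeV one has $H\simeq2\times10^{-11}$ GeV, and time dilation reduces the decay rate by only a factor of about two. Decays and inverse decays are faster than the expansion by some twelve orders of magnitude. They hold the $Z'$, and with it the dark hadrons, at the SM temperature throughout freeze-out. This margin far exceeds the hadronic uncertainties, and it involves none of $y_\nu$, $y_N$, $y_\sigma$, $\kappa$ or $m_\sigma$.

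The abundance then follows from ordinary freeze-out. We use the geometric estimate $\langle\sigma v\rangle\simeq\pi/\Lambda_\text{D}^2$, as in Ref. [2] (see also Ref. [15]). A species with a distinct antiparticle accounts for all the DM when $\langle\sigma v\rangle\simeq4.4\times10^{-26}\ \text{cm}^3/\text{s}$ [16]. For $k$ such species,

$$\Omega_\text{DM}h^2\simeq0.12\,k\left(\frac{\Lambda_\text{D}}{29\ \text{TeV}}\right)^2.\tag{17}$$

Taking $k=2$ gives $\Lambda_\text{D}\simeq20$ TeV and $m_\mathcal B\simeq100$ TeV. The unknown spectrum, cross sections and conversions among species make these values uncertain by a factor of a few.

**The relic abundance fixes $\Lambda_\text{D}$ and places no lower bound on $\mu$.** Table III shows two examples. Benchmark A has a single mediator scale. In benchmark B the mediator $\sigma$ has a mass similar to that of the scalar in Ref. [2]. It gives $\mu=1$ keV, four orders of magnitude below the bound of that work. In both cases $N$ has a lifetime below $10^{-10}$ s, so it neither dilutes the DM nor affects nucleosynthesis.

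| | $m_\phi=m_\chi=\kappa$ | $m_\sigma$ | $M_D$ | $\mu$ | $\lvert V\rvert^2$ | $y_\nu$ |
|---|---|---|---|---|---|---|
| A | $6\times10^5$ GeV | $6\times10^5$ GeV | 22 GeV | 0.8 MeV | $6\times10^{-8}$ | $3\times10^{-5}$ |
| B | $2\times10^5$ GeV | $9\times10^7$ GeV | 200 GeV | 1 keV | $5\times10^{-5}$ | $8\times10^{-3}$ |

*Table III. Benchmarks from Eqs. (8) and (9), for $\Lambda_\text{D}=20$ TeV, $m_\nu=0.05$ eV and $y_N=y_\sigma=y_\psi=y_q=1$. The values of $\mu$ and $y_\sigma$ refer to the largest eigenvalue.*

## V. Signals & constraints

With a single mediator scale and couplings of order one, $M$ can be eliminated from Eq. (2). This relates the mixing to the sterile neutrino mass and the DM scale:

$$|V|^2\sim\frac{m_\nu\Lambda_\text{D}^{3/2}}{M_D^{5/2}}\simeq8\times10^{-8}\left(\frac{20\ \text{GeV}}{M_D}\right)^{5/2}\left(\frac{\Lambda_\text{D}}{20\ \text{TeV}}\right)^{3/2}.\tag{18}$$

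Between about 20 GeV and the $W$ mass, this line lies below present limits [17] and within the projected reach of FCC-ee [18]. Raising $m_\sigma$ at fixed $\kappa$ increases $|V|^2$ in proportion to $m_\sigma^2$ without changing the DM abundance. The mixing is then limited only by laboratory data, such as the non-unitarity bound $|V|^2\lesssim10^{-3}$ [17]. For $y_\nu,y_N\propto\mathbb 1$, charged lepton flavor violation is negligible. Generic flavor structures in benchmark B would approach the limit from $\mu\to e\gamma$.

Because the condensates break $B-L$, the relic abundance also sets the scale of the $Z'$. Equations (12) and (17) give $F\sim10$-$25$ TeV. LEP requires $F>7$ TeV, and LHC dilepton searches require $m_{Z'}\gtrsim6$ TeV for $g\simeq0.5$, with weaker mass limits at smaller $g$ [19]. For example, $F=15$ TeV and $g=0.45$ give an allowed mass of 6.8 TeV.

The fields in Table II give a one-loop coefficient $b\simeq15.9$ for the running of $g$. The Landau pole, at $m_{Z'}\exp(8\pi^2/bg^2)$, lies near $3\times10^{14}$ GeV in this example. It lies above the Planck mass for $g\lesssim0.37$. For $F=10$ TeV one needs $g\gtrsim0.6$, which lowers the pole to about $10^{10}$ GeV or less.

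Unlike in Ref. [2], the DM can be seen in direct detection. Its vector coupling to the $Z'$ at zero momentum transfer is fixed by its conserved numbers,

$$Q_\mathcal B=-\frac{13n_q+25n_\psi}{72}.$$

The spin-independent cross section per nucleon is

$$\sigma_n=\frac{m_n^2Q_\mathcal B^2}{\pi F^4}\simeq6\times10^{-46}\ \text{cm}^2\left(\frac{Q_\mathcal B}{0.54}\right)^2\left(\frac{15\ \text{TeV}}{F}\right)^4,\tag{19}$$

where $|Q_\mathcal B|=0.54$ corresponds to $qqq$. Extrapolating the LZ limit [20] linearly to 100 TeV gives roughly $3\times10^{-45}\ \text{cm}^2$. This implies $F\gtrsim10$ TeV if such a state dominates the DM.

The lower end of the estimated range of $F$ is thus at the edge of present collider and direct detection limits. The rest of the range is allowed. DM annihilations also produce neutrinos and photons through cascades of $Z'$ bosons, whose spectra we have not computed.

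## VI. Conclusions

We have constructed a renormalizable, anomaly-free theory in which confinement generates the Dirac and Majorana masses of the inverse seesaw, the $B-L$ breaking scale and the DM mass. Under assumptions 1-3 the dark quark representations are unique. The same anomaly conditions delay $\mu$ to second order in the condensates, which explains $\mu\ll M_D$.

Compared with Ref. [2], the model needs no bare sterile mass, no imposed discrete symmetry and no bias term. It contains an absolutely stable DM particle, and its thermal history is compatible with keV-scale $\mu$ and with mixing up to the laboratory limits. The cost is a gauged $B-L$, a sextet flavor and three complex mediators in place of one real scalar. The coupling $y_\nu$ and the mediator masses remain inputs, and we have not addressed baryogenesis.

The main uncertainty is hadronic. A lattice study of $\text{SU}(3)$ with one triplet and one sextet flavor would test assumption 2 and determine $F/m_\mathcal B$. That ratio decides how soon $Z'$ searches and direct detection can cover the model.

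## Appendix A: Lepton number and dark matter stability

We consider arbitrary gauge-invariant local operators built from the SM fields, $N_{L,R}$, the dark quarks and the gauge fields.

**Dark quark numbers.** Suppose an operator carries dark numbers $(n_q,n_\psi)\ne(0,0)$. Invariance under $\text{SU}(3)_\text{D}$ and under Eq. (13) requires

$$n_q\equiv n_\psi\pmod3,\qquad2n_q\equiv n_\psi\pmod9.\tag{A1}$$

Reducing the second condition modulo 3 and using the first gives $n_q=3i$ and $n_\psi=3j$, with $i$ and $j$ integers. The second condition then becomes $i+j\equiv0\pmod3$, which excludes $|i|+|j|=1$. Hence $|n_q|+|n_\psi|\ge6$, and the operator has dimension $d\ge9$.

**Lepton number.** Now suppose the operator conserves $n_q$ and $n_\psi$. Let $a$ be its $N_L$ number, and let $b$ be the value of $L-B$ carried by its SM fields and $N_R$. The total lepton number violation is $\ell=a+b$.

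If the net number of $\psi_L$ fields is $i$, that of $\psi_R$ is $-i$. The sextets then carry $X=i$ and comprise at least $2|i|$ fields. Likewise, the triplets carry $X=5j$ and comprise at least $2|j|$ fields. The remaining fermions number at least $p=|a|+|b|$ and carry $X=3a+4b$. Gauge invariance therefore implies

$$d\ge\tfrac32p+3c(3a+4b),\qquad c(x)=\min\{|i|+|j|:\ i+5j=x\}.\tag{A2}$$

Note that $c(x)=0$ only for $x=0$, and $c(x)=1$ only for $|x|=1,5$. Lorentz and color invariance make $p$ even. For $\ell\neq0$ there are three cases, up to conjugation.

- **$p=2$.** The possibilities are $(a,b)=(2,0),(1,1),(0,2)$. They have $c(6)=2$, $c(7)=3$ and $c(8)=4$, so $d\ge9,12,15$ respectively.
- **$p=4$.** The equation $3a+4b=0$ has no nonzero solution with $p<7$, so $c\ge1$ and $d\ge9$. Only $(3,-1)$ has $c=1$. All other cases have $d\ge12$.
- **$p\ge6$.** If $p=6$ then $c\ge1$, and otherwise $p\ge8$. In both cases $d\ge12$.

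Together with the result on dark quark numbers, this proves that lepton number violation requires $d\ge9$.

**Power counting.** A mass term can also arise from several operators joined by light fields. At the scale $\Lambda_\text{D}$ each insertion costs $\epsilon^{d-4}$, up to logarithms. The renormalizable interactions of the light fields conserve $a$ and $b$ separately. Operators that violate the dark numbers must be inserted at least twice, at a cost of $\epsilon^{10}$ or more. For the others, Eq. (A2) gives three rules:

1. An operator with $\ell=0$ and $a\ne0$ has $d-4\ge3|a|-1\ge2|a|$.
2. An operator with $\ell\ne0$ has $d-4\ge5$.
3. An operator with $\ell\ne0$ and $|a|<2$ has $d-4\ge8$.

Two lepton-number-violating insertions cost at least $\epsilon^{10}$, so it suffices to consider one.

A $\nu_LN_L$ mass has $(a,b)=(1,1)$. It needs either an operator with $|a|<2$, at order $\epsilon^8$, or one with $|a|\ge2$ and a further change of $a$, at order $\epsilon^{5+2}$.

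The $N_RN_R$ and $\nu_L\nu_L$ masses have $(a,b)=(0,2)$. A single insertion costs at least $\epsilon^{11}$. Starting from $|a|=1$ costs at least $\epsilon^{8+2}$, and starting from $|a|\ge2$ costs at least $\epsilon^{5+4}$. This establishes Eq. (10).

## Appendix B: A variant without the $Z'$

The lower bound on $\mu$ can also be removed with only the fermions and gauge group of Ref. [2], if one accepts an imposed anomalous symmetry as that work does. Take one triplet flavor and two complex scalars. Assign global $\text{U}(1)$ charges 0 to $q_R$, 1 to $q_L$, $N_L$ and $\phi$, and 2 to $N_R$, $L$, $e_R$ and $\sigma$. The first line of Eq. (5) is unchanged, and the other new terms are

$$-\mathcal L\supset y_q\,\phi\,\overline{q_L}q_R-\kappa\,\sigma^\dagger\phi^2+\text{h.c.}\tag{B1}$$

The instanton vertex $\overline{q_R}q_L$ has unit charge, so the anomaly breaks this $\text{U}(1)$ completely. It leaves neither a Goldstone boson nor a discrete subgroup that could produce domain walls. With $\Sigma=-\langle\overline{q_L}q_R\rangle$, integrating out the scalars gives

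$$M_D=\frac{y_Ny_q\Sigma}{m_\phi^2},\qquad\mu=\frac{y_\sigma\kappa\,y_q^2\langle(\overline{q_L}q_R)^2\rangle}{m_\sigma^2m_\phi^4},\tag{B2}$$

which again scales as in Eq. (2).

The lightest meson now decays through the operator that generates $M_D$. With $f_\mathcal M=\langle0|\bar qi\gamma_5q|\mathcal M\rangle\simeq\Lambda_\text{D}^2$, its coupling to $\overline Ni\gamma_5N$ has magnitude $M_Df_\mathcal M/2\Sigma$. The width per generation is

$$\Gamma(\mathcal M\to\overline NN)=\frac{M_D^2f_\mathcal M^2m_\mathcal M}{32\pi\Sigma^2}\simeq\frac{M_D^2}{32\pi\Lambda_\text{D}}.\tag{B3}$$

This is Eq. (14) with $\mu$ replaced by $M_D$. The thermalization criteria of Ref. [2] then become $M_D\gtrsim0.1$ GeV and $y_\nu\gtrsim10^{-6}$, and they no longer bound $\mu$ from below. In this variant the charges are chosen by hand, and the DM is only accidentally stable. The lightest $C$-odd meson is also stable and contributes to its abundance.

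## References

[1] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D **34** (1986) 1642.

[2] M. Berbig, J. Herrero-Garcia and G. Landini, arXiv:2403.17488.

[3] S. D. Thomas and R.-M. Xu, Phys. Lett. B **284** (1992) 341.

[4] C. Chevallier, J.-H. Guo and G. Landini, arXiv:2611.08440.

[5] Z. Chacko, P. J. Fox, R. Harnik and Z. Liu, arXiv:2012.01443; A. Ahmed et al., arXiv:2305.09719; M. Borrello, M. Costa, D. Redigolo and M. Tammaro, arXiv:2604.14282.

[6] V. De Romeri et al., arXiv:1707.08606; E. Bertuzzo, S. Jana, P. A. N. Machado and R. Zukanovich Funchal, arXiv:1808.02500.

[7] K. Harigaya and Y. Nomura, arXiv:1603.03430; R. T. Co, K. Harigaya and Y. Nomura, arXiv:1610.03848; R. Contino, A. Podo and F. Revello, arXiv:2008.10607.

[8] J. M. Berryman, A. de Gouvêa, D. Hernández and K. J. Kelly, arXiv:1706.02722.

[9] X. Gao and A. N. Khan, arXiv:2601.14376.

[10] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B **147** (1979) 277.

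[11] L. M. Krauss and F. Wilczek, Phys. Rev. Lett. **62** (1989) 1221.

[12] C. Vafa and E. Witten, Nucl. Phys. B **234** (1984) 173.

[13] T. DeGrand, M. Golterman, E. T. Neil and Y. Shamir, arXiv:1605.07738; V. Ayyar et al., arXiv:1710.00806.

[14] G. Lazarides and Q. Shafi, Phys. Lett. B **115** (1982) 21.

[15] O. Antipin, M. Redi, A. Strumia and E. Vigiani, arXiv:1503.08749.

[16] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622.

[17] P. D. Bolton, F. F. Deppisch and P. S. B. Dev, arXiv:1912.03058.

[18] A. Blondel et al., arXiv:2203.05502.

[19] "LHC and HL-LHC Bounds on Visible and Invisible Decays in the $B-L$ Model," arXiv:2501.00610.

[20] LZ Collaboration, arXiv:2410.17036.
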